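\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\Leg}{\mathfrak{Leg}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\std}{{\operatorname{std}}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Kal}{K\'alm\'an}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Short Reeb chords and parametric connected sums]{Short Reeb chords and parametric connected sums of loops of Legendrian embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
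\subjclass[2020]{Primary: 53D10.}

\begin{abstract}
Fern\'andez, Mart\'inez-Aguinaga and Presas proved that certain parametric connected sums with \Kal's loop of trefoils have non-trivial LCH monodromy. We give a short proof which does not follow any sequence of Reidemeister moves. Holonomies carry short Reeb chords along unchanged, and this forces the loop to permute five augmentations cyclically.

The proof covers all powers of \Kal's loop prime to $5$, all of their parametrizations, and a larger class of knots. We also construct the underlying parametric satellite map by a direct formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
Let $\Leg$ be the space of Legendrian embeddings of the circle in $(\R^3,\xi_\std=\ker(dz-y\,dx))$. T.~\Kal\ \cite{kalman} associated to each loop of Legendrian knots an automorphism $\mu$ of the Legendrian contact homology (LCH) \cite{Chekanov} of its base point, called the monodromy. We write $\mu_0$ for its restriction to degree $0$. He also found a loop $\Omega=\Omega_{3,2}$ of right-handed trefoils for which $\mu_0$ has order $5$.

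E.~Fern\'andez, J.~Mart\'inez-Aguinaga and F.~Presas \cite{FMP} defined satellites and connected sums for families of Legendrian embeddings. Their main application is that the monodromy of \Kal's loop survives connected sum with many other loops. The purpose of this article is to prove that result more simply.

\subsection{Parametric connected sums and \Kal's loop}
Let $K$ be a Legendrian in standard position (Subsection \ref{sec:sums}) with rotation number $0$ and no crossings of negative degree. It is of \textbf{even $\partial$-class} \cite{FMP} if the differential of each crossing of degree $1$ has an even number of words. We say that it is of \textbf{augmented class} if it has an augmentation over $\Z_2$. The first condition implies the second: it says exactly that sending all crossings of degree $0$ to $1$ defines an augmentation.

The loop $\LL_{3,2}$ of \cite[\S4.4]{FMP} is a parametrization of $\Omega^2$. It is based at the trefoil $K_{3,2}$ in standard position, whose crossings have degrees $0,0,0,1,1$.

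\begin{theorem}[{\cite[\S4.5]{FMP}}]\label{thm:FMP}
If $\KK$ is any loop in $\Leg$ based at a knot of even $\partial$-class, then $\mu(\KK\#\LL_{3,2}^j)\neq\Id$ for $j=1,2,3$.
\end{theorem}

This follows from the cases $k=2,4,6$ of the next statement.

\begin{theorem}\label{thm:main}
Let $\KK$ be any loop in $\Leg$ based at a knot $K$ of augmented class. Let $\LL$ be any loop in $\Leg$, based at $K_{3,2}$, that parametrizes $\Omega^k$. If $5\nmid k$, then
\[\mu_0(\KK\#\LL)\neq\Id.\]
\end{theorem}

The proof in \cite{FMP} follows the crossings through an isotopy of fifteen stages and obtains non-commutative formulas for the monodromy. For each $j$ it then iterates these formulas and applies a parity count for the words of a boundary.

We replace all of this by one principle: \emph{if the Reeb chords below some length undergo no bifurcation among themselves, the holonomy sends each of them to its continuation} (Lemma \ref{lem:short}). We use it twice. First, it shows that the two halves of a connected sum cannot cancel (Proposition \ref{prop:split}). This removes $\KK$ from the problem and allows us to change $\LL$ by a free homotopy. We then draw the trefoil as a thin two-strand satellite of the unknot, so that $\Omega$ rotates five short chords. The augmentations correspond to the sides of the pentagon formed by these chords, and the same principle shows that the monodromy rotates the pentagon.

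Several ingredients are due to others. The five-chord model and its differential are taken from R.~Casals and L.~Ng \cite[\S5]{CN}, who used them to explain \Kal's order $5$ without computation. The action of $\Omega$ on augmentations is studied in \cite{EK,Hughes}. Lemmas \ref{lem:short} and \ref{lem:fly} extend the lemma of \cite[\S4.3]{FMP} that a small summand is fixed by the monodromy; the idea of using lengths for this is credited there to T.~Ekholm. What we add is the reduction to a free homotopy class, and the observation that the chords of the \emph{moving} trefoil can be treated as short chords too, even in the presence of a summand. The results that we quote without proof are the basic properties of LCH, Theorem \ref{thm:holonomy} and Proposition \ref{prop:CN}. No result of \cite{FMP} is assumed.

\subsection{Parametric satellites}
Give $J^1\NS^1$ the contact form $dz-y\,dt$, and put $N_r=\{y^2+z^2\le r^2\}$. A \textbf{tubular neighborhood} of $\gamma\in\Leg$ is a coorientation-preserving contact embedding $T:N_1\to\R^3$ with $T(t,0,0)=\gamma(t)$. A \textbf{pattern} is a Legendrian embedding $l:\NS^1\to N_1$, and $T\circ l$ is the corresponding \textbf{satellite} of $\gamma$. Connected sums of loops are defined by means of the following result.

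\begin{theorem}[{\cite[Theorem 2]{FMP}}]\label{thm:sat}
For each pattern $l$ there is a continuous map $\Sat(l):\Leg\to\Leg$ that sends every $\gamma$ to a satellite of $\gamma$ with pattern $l$. If $T^k$ is any compact family of tubular neighborhoods of embeddings $\gamma^k$, then the families $T^k\circ l$ and $\Sat(l)(\gamma^k)$ are homotopic in $\Leg$.
\end{theorem}

In \cite{FMP} this map comes from a homotopy inverse of a fibration. Here we write down the tubular neighborhood. The formula preserves the contact form, so it also controls the lengths of Reeb chords.

\section{Constructions with families of Legendrian embeddings}

\subsection{Legendrian satellites}
Write $\gamma=(p,z_\gamma)$, where the immersion $p:\NS^1\to\R^2$ is the Lagrangian projection. Let $J$ be the rotation by $\pi/2$, and set $n=Jp'/|p'|^2$ and $\kappa=\det(n',n)$. For small $|y|$ define
\[P(t,y)=p(t)+q(t,y)\,n(t),\qquad q=\frac{2y}{1+\sqrt{1+2\kappa y}}.\]
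Since $q+\kappa q^2/2=y$, the Jacobian of $P$ is $(1+\kappa q)\,\partial_yq=1$. Hence $P^*(y\,dx)-y\,dt$ is closed. It restricts to $dz_\gamma$ on $\{y=0\}$, so it equals $dh$ for a unique function $h$ with $h(t,0)=z_\gamma(t)$. The map
\[T_\gamma(t,y,z)=\bigl(P(t,y),\,z+h(t,y)\bigr)\]
extends $\gamma$, depends continuously on $\gamma$, and pulls $dz-y\,dx$ back to $dz-y\,dt$. It is the identity over any interval on which $\gamma(t)=(t,0,0)$.

Call $r>0$ a \textbf{radius} for $\gamma$ if $T_\gamma$ is defined near $N_r$ and embeds $N_r$. A radius for $\gamma$ is a radius for all nearby embeddings, and so is any smaller positive number. Let $\phi^r(t,y,z)=(t,ry,rz)$.

\begin{proof}[Proof of Theorem \ref{thm:sat}]
A partition of unity on the metrizable space $\Leg$ gives a continuous choice of radius $r(\gamma)$. Put
\[\Sat(l)(\gamma)=T_\gamma\circ\phi^{r(\gamma)}\circ l.\]
The comparison with other neighborhoods is the usual rescaling argument, as in \cite[\S2.1]{FMP}. The maps $S^k=T_{\gamma^k}^{-1}\circ T^k$ are defined near the zero section and fix it pointwise. As $u\to0$, the conjugates $\phi^{1/u}S^k\phi^u$ converge to fiberwise linear contactomorphisms. These have the form $(t,\lambda y+\lambda'z,\lambda z)$ with $\lambda(t)>0$, and we move $\lambda$ linearly to $1$. By compactness, for small $\epsilon$ this gives a homotopy from $T^k\phi^\epsilon l$ to $T_{\gamma^k}\phi^\epsilon l$. Finally, deform $\epsilon$ to $1$ in the first family and to $r(\gamma^k)$ in the second.
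\end{proof}

A \textbf{chord} of a Legendrian is a vertical segment of positive length with both ends on it.

\begin{lemma}\label{lem:thin}
Let $\rho$ be a radius for $\gamma$ and let $l$ be a pattern in $N_{\rho/4}$. The chords of $T_\gamma\circ l$ of length at most $\rho/2$ are exactly the images of the chords of $l$, and they have the same lengths. In particular, $\gamma$ has no chord of length at most $\rho/2$.
\end{lemma}

\begin{proof}
The embedding $T_\gamma|_{N_\rho}$ commutes with vertical translations. A vertical segment of length at most $\rho/2$ starting in $N_{\rho/4}$ stays in $N_\rho$, and every chord of $l$ is such a segment. For the last claim, let $l$ be the zero section.
\end{proof}

\subsection{Standard position and parametric connected sums}\label{sec:sums}
We recall the definitions of \cite[\S2]{FMP}. Let $\beta$ be the standard unknot, with $\beta(t)=(t,0,0)$ for $|t|\le1$. Its diagram (Lagrangian projection) is a figure eight, whose crossing $c$ has degree $1$.

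A \textbf{tangle} $\tau$ is a Legendrian arc with generic diagram, which lies in a box around a point $(t_0,0,0)$ of this segment and agrees with the segment near its ends. We call $t_0$ the \textbf{marked point}. Inserting $\tau$ into $\beta$ gives the \textbf{closure} of $\tau$, whose crossings are $c$ and those of $\tau$. Closures are said to be in \textbf{standard position}. Inserting $\tau$ into the zero section gives a pattern $l_\tau$, and we put $\Phi_\tau=\Sat(l_\tau)$.

Let $\gamma_1,\gamma_2$ be the closures of tangles $\tau_1,\tau_2$ placed in disjoint boxes. Inserting both tangles into $\beta$ gives $\gamma_1\#\gamma_2$. The embeddings $\Phi_{\tau_1}(\gamma_2)$ and $\Phi_{\tau_2}(\gamma_1)$ differ from it only in that one tangle is flattened by some $\phi^r$, and we identify the three by undoing the flattening. The \textbf{parametric connected sum} of loops, or spheres, $f_i$ based at $\gamma_i$ is the concatenation
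\[f_1\#f_2=\Phi_{\tau_1}(f_2)\cdot\Phi_{\tau_2}(f_1).\]
It depends continuously on $(f_1,f_2)$ by Theorem \ref{thm:sat}.

When applying $\Phi_\tau$ to a compact family, we may take $r$ constant. We may also make $\tau$ as small as we like, using the contact dilations $(x,y,z)\mapsto(ux,uy,u^2z)$ centered at the marked point. This changes the family by a homotopy which causes no Reidemeister move at the base point $\gamma_1\#\gamma_2$. As in \cite{FMP}, the small tangle is called the \textbf{fly}.

\section{The LCH monodromy and short chords}

\subsection{The DGA and its augmentations}
All knots from now on have rotation number $0$. The Chekanov--Eliashberg DGA \cite{Chekanov} of a generic knot is the free unital $\Z$-graded algebra over $\Z_2$ generated by its chords, that is, by the crossings of its diagram. The differential $\partial x$ counts immersed polygons with boundary on the diagram and convex corners, of which one is positive and lies at $x$ while the others are negative. Each polygon contributes the word formed by its negative corners. We denote the homology by $H_*$.

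An immersed polygon never enters the unbounded face of the diagram. Moreover, it has at least one positive corner: by Stokes' theorem, its area is the total length of the chords at its positive corners minus the total length at its negative ones.

An \textbf{augmentation} is a unital algebra map $\varepsilon$ to $\Z_2$ that vanishes on chords of non-zero degree and satisfies $\varepsilon\partial=0$. If no chord has negative degree, then the algebra $H_0$ is generated by the chords of degree $0$, and augmentations are the same as unital algebra maps $H_0\to\Z_2$.

\subsection{One-parameter families}
Along a generic path of Legendrian knots, the diagram changes by finitely many Reidemeister moves of types II, II$^{-1}$ and III.

\begin{theorem}[{\cite{Chekanov}, \cite[Theorem 1.1 and \S3]{kalman}}]\label{thm:holonomy}
Each move has a \textbf{holonomy}, which is a DGA map inducing an isomorphism on $H_*$. It fixes
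\begin{itemize}
\item[(i)] for a move II, every chord shorter than the two new ones;
\item[(ii)] for a move II$^{-1}$, every chord other than the two that vanish;
\item[(iii)] for a move III, every chord except possibly the one that joins the highest and the lowest of the three strands.
\end{itemize}
Composing holonomies along loops defines a homomorphism $\mu$ from the fundamental group of the space of Legendrian knots to $\Aut(H_*)$.
\end{theorem}

Freely homotopic loops have conjugate monodromies. Thus the condition $\mu_0=\Id$ depends only on the free homotopy class.

\begin{definition}
Given $\eta>0$, call a chord \textbf{short} if its length is at most $\eta$. A path in $\Leg$ is \textbf{$\eta$-stable} if, at all times, each short chord has length less than $\eta$ and joins two strands with transverse projections, and no two short chords have a common endpoint.
\end{definition}

\begin{lemma}\label{lem:short}
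Along an $\eta$-stable path the short chords move continuously, and none appears or disappears. If the ends of the path are generic, its holonomy sends each short chord to its continuation.
\end{lemma}

\begin{proof}
Lengths of chords are bounded away from $0$ by Lemma \ref{lem:thin}, so a limit of short chords is a short chord. Each short chord continues uniquely to nearby embeddings by the implicit function theorem. This proves the first claim. It also shows that stability survives small perturbations, so we may assume that the path is generic.

A move II or II$^{-1}$ takes place at a tangency, so its two chords are longer than $\eta$. In a move III the chord from the highest to the lowest strand is not short, since otherwise all three chords would be short and they share endpoints. By Theorem \ref{thm:holonomy}, every move fixes every short chord.
\end{proof}

\section{The monodromy of parametric connected sums}

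\subsection{Tangles and augmentations}
Call a generic $\gamma\in\Leg$ \textbf{exposed} if its marked point lies inside an edge of the unbounded face, and this face is on the same side of the oriented edge as it is for $\beta$. The next lemma is proved by cutting polygons, in the spirit of \cite{Sivek}. The element $W$ in the proof is the word of the tangle from \cite[\S4.1]{FMP}.

\begin{lemma}\label{lem:insert}
Let $\varepsilon$ be an augmentation of the closure of a small tangle $\tau$, and let $\gamma$ be exposed. The crossings of $\Phi_\tau(\gamma)$ are those of $\gamma$ and those of $\tau$, with the same degrees. Restriction to the crossings of $\gamma$ is a bijection from the augmentations of $\Phi_\tau(\gamma)$ that agree with $\varepsilon$ on $\tau$ to the augmentations of $\gamma$.
\end{lemma}

\begin{proof}
The diagram of $\Phi_\tau(\gamma)$ is that of $\gamma$ with a copy of $\tau$ inserted. The closure has rotation number $0$, so the tangent to $\tau$ makes no net turn and the degrees are unchanged.

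In the bounded face along the marked edge, draw an arc $e$ that goes around the box and has both ends on the edge. It separates the complement of the unbounded face into an inner part, which contains $\tau$, and an outer part. Cut a polygon counted by $\partial$ along the arcs lying over $e$. This gives inner and outer pieces, which alternate and are arranged in a tree. If we fill each cut of an outer piece with the half-disk between $e$ and the edge, we get an immersed polygon for $\gamma$. So every outer piece has a positive corner.

Consequently, a polygon with its positive corner in $\tau$ has no outer piece, and the differential of a crossing of $\tau$ depends only on $\tau$. Any other polygon has exactly one outer piece, so each of its inner pieces has exactly one cut. Conversely, such pieces can be glued freely. Let $W$ be the sum of the words of all inner pieces with one cut and only negative corners. It is the same for all exposed $\gamma$. The differential of a crossing of $\gamma$ is then obtained from its polygons in $\gamma$ by inserting $W$ each time the boundary passes the marked point.

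For $\gamma=\beta$, the two lobes give $\partial c=1+W$. Hence $\varepsilon(W)=1$. For any exposed $\gamma$, the insertions therefore do not change the equations for an augmentation.
\end{proof}

\subsection{Short chords in the presence of a fly}

\begin{lemma}\label{lem:fly}
Let $\gamma_s$ be an $\eta$-stable path such that $\gamma_s(t_0)$ is never an endpoint of a short chord. If $\tau$ is small enough, then $\Phi_\tau(\gamma_s)$ is $\eta$-stable, and its short chords are the short chords of $\gamma_s$ together with all the chords of $\tau$.
\end{lemma}

\begin{proof}
The fly replaces an arc that shrinks to $\gamma_s(t_0)$, uniformly in $s$. So for small $\tau$, the short chords with no end on the fly are exactly the short chords of $\gamma_s$.

Let $\rho$ be a common radius for the $\gamma_s$, and consider a short chord with an end on the fly. If its length is at most $\rho/2$, it is a chord of $\tau$ by Lemma \ref{lem:thin}. Lengths in $[\rho/2,\eta]$ cannot occur for arbitrarily small $\tau$, since a limit of such chords would be a short chord of some $\gamma_s$ ending at $\gamma_s(t_0)$. Finally, the chords of $\tau$ are transverse and have distinct endpoints, and their lengths tend to $0$.
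\end{proof}

\begin{proposition}\label{prop:split}
For $i=1,2$, let $f_i$ be a loop based at the closure of a tangle $\tau_i$ with no crossings of negative degree. If $\mu_0(f_1\#f_2)=\Id$, then $\mu_0(\Phi_{\tau_1}(f_2))=\Id$.
\end{proposition}

\begin{proof}
Put $\alpha_1=\mu_0(\Phi_{\tau_1}(f_2))$ and $\alpha_2=\mu_0(\Phi_{\tau_2}(f_1))$. Choose $\eta$ smaller than the length of every chord occurring in $f_1$ or $f_2$. By Lemmas \ref{lem:fly} and \ref{lem:short}, $\alpha_i$ fixes the classes of the degree $0$ chords of $\tau_i$. By hypothesis $\alpha_1=\alpha_2^{-1}$, so $\alpha_1$ fixes these classes for both tangles. They generate $H_0$, because the only other chord is $c$, which has degree $1$.
\end{proof}

\subsection{\Kal's loop as a rotation}
Let $U:\R/5\Z\to\R^3$ be an orientation-preserving reparametrization of $\beta$ with $U(0)=\beta(t_0)$, which runs through the other lobe of the figure eight within $0<t<\frac12$. Let $f$ be a function with simple zeros and $f(t+5)=-f(t)$. For small $\delta>0$ we have Legendrian embeddings
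\[\gamma^f_{a,b}(t)=T_U\bigl(t+a,\ \delta f'(t+b),\ \delta f(t+b)\bigr),\qquad t\in\R/10\Z.\]
We identify $\R/10\Z$ with $\NS^1$ so that $t=0$ is the marked point. The two strands of the pattern are the $1$-jets of opposite functions. Lemma \ref{lem:thin} therefore gives the following, for $\delta$ small.
\begin{itemize}
\item[$(*)$] The chords of $\gamma^f_{a,b}$ below a length independent of $\delta$ join the parameters $t$ and $t+5$ for which $f'(t+b)=0$. Such a chord has length $2\delta|f(t+b)|$, and it is transverse if the critical point is non-degenerate.
\end{itemize}

When $f=f_0:=\pm\sin\pi t$ we omit it from the notation. We choose the sign so that the marked point of $\gamma_{0,0}$ is on the outer strand. Then $\gamma_{0,0}$ is exposed. Its diagram is the doubled figure eight of Figure \ref{fig:model}, with a crossing $x_i$ at $t=i-\frac12$ for $i=1,\dots,5$, and four crossings $c_{ij}$ near $c$.

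\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,thick,
  over/.style={preaction={draw=white,line width=4pt}}]
\draw (5,0)--(6,0) to[out=0,in=180] (9,2) arc (90:-90:0.75);
\draw (5,0.5)--(6,0.5) to[out=0,in=180] (9,2.5) arc (90:-90:1.25);
\draw[over] (9,0.5) to[out=180,in=0] (6,2.5);
\draw[over] (9,0) to[out=180,in=0] (6,2);
\draw (6,2.5)--(0,2.5) arc (90:270:1.25);
\draw (6,2)--(0,2) arc (90:270:0.75);
\foreach \i in {1,...,5}{
  \draw (\i-1,0) to[out=0,in=180] (\i,0.5);
  \draw[over] (\i-1,0.5) to[out=0,in=180] (\i,0);
  \node at (\i-0.5,-0.3) {$x_{\i}$};
}
\draw[fill=gray!40] (5.35,-0.15) rectangle (5.65,0.15);
\node at (7.5,0.15) {$c_{ij}$};
\end{tikzpicture}
\caption{The diagram of $\gamma_{0,0}$. The gray box shows the marked point, where the fly is inserted.}\label{fig:model}
\end{figure}

The embeddings $\gamma_{a,b}$ form a torus, with $(a,b)\in\R/5\Z\times\R/2\Z$. Its fundamental group is generated by
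\[A=(\gamma_{a,0})_{0\le a\le5}\qquad\text{and}\qquad B=(\gamma_{0,b})_{0\le b\le2}.\]
Adding the same number to $a$ and $b$ only shifts the parameter $t$. So the oriented image of $\gamma_{a,b}$ depends only on $\theta=a-b$ modulo $5\Z+2\Z=\Z$. We denote it by $\Lambda_\theta$. The knot $\Lambda_0$ is the $(-1)$-closure of the braid $\sigma_1^5$, and the loop $(\Lambda_\theta)_{0\le\theta\le1}$ rotates this braid by one crossing.

\begin{proposition}[{Casals--Ng \cite[\S5]{CN}}]\label{prop:CN}
\leavevmode
\begin{itemize}
\item[(i)] \Kal's loop $\Omega$ is freely homotopic to $(\Lambda_\theta)_{0\le\theta\le1}$ or to its inverse.
\item[(ii)] In the DGA of $\Lambda_0$ we have $|x_i|=0$ and $|c_{ij}|=1$. With suitable labels for the $c_{ij}$, and up to reversing the order of the factors,
\[\bigl(\partial c_{ij}\bigr)=I+M(x_1)\cdots M(x_5),\qquad M(x)=\begin{pmatrix}x&1\\1&0\end{pmatrix}.\]
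\end{itemize}
\end{proposition}

In (ii), the matrix $I$ counts the disks in the empty lobe and the product counts those in the other lobe. Part (i) is often taken as the definition of $\Omega$; see \cite[\S2.1]{Hughes2}. It holds for both orientations of the trefoil, since $U$ is Legendrian isotopic to its reverse.

For the reader's convenience we recall how (i) is seen in \Kal's original front \cite[Figure 1]{kalman}. There, two nested fronts of the unknot are joined by three crossings. One crossing leaves the braid, travels through both pairs of cusps, and returns at the other end. It passes a pair of cusps as follows: the two cusps remain translates of each other while the translation vector makes a half turn. This can be done with the two fronts arbitrarily close, so $\Omega$ is the satellite of a loop of $1$-jets of functions on $\R/10\Z$. After scaling away their $5$-periodic parts, these functions satisfy $f(t+5)=-f(t)$. They have five simple zeros modulo $5$, initially one for each crossing and one for each pair of nested cusps. Functions with given simple zeros and given signs form a convex set, so only the motion of the zeros matters. Two crossings move one place along the braid, and hence all five zeros advance by one place.

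\begin{lemma}\label{lem:torus}
A loop in $\Leg$ that parametrizes $\Omega^k$ is freely homotopic to $A^mB^n$ for some integers with $5m-2n=\pm k$.
\end{lemma}

\begin{proof}
Carry the parametrizations along the homotopy of Proposition \ref{prop:CN}(i). This gives a loop of parametrizations of the knots $\Lambda_\theta$, in which $\theta$ winds $\pm k$ times. Orientation-preserving diffeomorphisms of the circle deformation retract to rotations, by linear interpolation from a lift $\psi$ to $t\mapsto t+\operatorname{mean}(\psi-\operatorname{id})$. This retraction commutes with rotations, so it moves our loop into the torus of the $\gamma_{a,b}$ without changing $\theta$. Along $A$ and $B$, the value of $\theta$ changes by $5$ and $-2$ respectively.
\end{proof}

\begin{lemma}\label{lem:five}
The augmentations of $\Lambda_0$, listed by their values on $x_1,\dots,x_5$, are the five cyclic shifts of $(1,1,1,0,0)$. Each is determined by its last three values.
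\end{lemma}

\begin{proof}
We solve $M(x_1)\cdots M(x_5)=I$ in $\operatorname{GL}_2(\Z_2)\cong S_3$, where $M(0)$ is a transposition and $M(1)$ has order $3$. The equation is invariant under cyclic shifts, and the number of zeros must be even. It is not $0$ or $4$, because $M(1)^5\ne I$ and $M(1)\neq I$. With two zeros, the equation reads $M(0)M(1)^iM(0)M(1)^{3-i}=M(1)^{3-2i}=I$ with $0\le i\le3$. This holds exactly for $i=0,3$, that is, when the zeros are cyclically adjacent. The last three values of the five solutions are $100$, $110$, $111$, $011$ and $001$.
\end{proof}

\subsection{Non-triviality of the monodromy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K$ be the closure of $\tau$, and fix an augmentation $\varepsilon$ of $K$. By Proposition \ref{prop:split}, it is enough to show that $\mu_0(\Phi_\tau(\LL))\neq\Id$. This depends only on the free homotopy class of $\LL$. By Lemma \ref{lem:torus}, we may replace $\LL$ by $A^mB^n$ with $5\nmid n$.

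We will apply Lemmas \ref{lem:fly} and \ref{lem:short} to four paths. We first take $\delta$, and then $\tau$, small enough for all four. Let $X$ be the set of augmentations of $\Phi_\tau(\gamma_{0,0})$ that agree with $\varepsilon$ on $\tau$. By Lemmas \ref{lem:insert} and \ref{lem:five}, their values on $x_1,\dots,x_5$ identify $X$ with the set of cyclic shifts of $(1,1,1,0,0)$. There are no chords of negative degree, so an automorphism of $H_0$ that fixes the degree $0$ chords of $\tau$ acts on $X$ by composition.

\smallskip
\emph{The loop $A$.} By $(*)$, this loop is $5\delta$-stable. Its short chords are the five $x_i$, whose endpoints stay at half-integer values of $t$ and so avoid the marked point. Hence the holonomy of $\Phi_\tau(A)$ fixes the chords of $\tau$ and every $x_i$. It acts trivially on $X$.

\smallskip
\emph{The loop $B$.} The chord that starts as $x_i$ is now at $t=i-\frac12-b$. Thus $x_3,x_4,x_5$ move to the positions of $x_1,x_2,x_3$ without meeting the marked point. The other two chords pass $t=0$, so we make them longer first.

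Choose $f_1$ with $f_1(t+5)=-f_1(t)$, such that $f_1'$ is $f_0'$ times a positive function and
\[f_1(i-\tfrac12)=\begin{cases}2f_0(i-\frac12)&\text{for }i=1,2,\\ f_0(i-\frac12)&\text{for }i=3,4,5.\end{cases}\]
The functions $f_v=(1-v)f_0+vf_1$, $0\le v\le1$, all have simple zeros and the same non-degenerate critical points. The square of embeddings $\gamma^{f_v}_{0,b}$ shows that $B$ is homotopic to the concatenation
\[\gamma^{f_0}_{0,0}\longrightarrow\gamma^{f_1}_{0,0}\longrightarrow\gamma^{f_1}_{0,2}\longrightarrow\gamma^{f_0}_{0,2}\]
of its other three sides. By $(*)$, the first and third paths are $5\delta$-stable, with five short chords that stay at half-integer values of $t$. Along the second path these chords have lengths $4\delta,4\delta,2\delta,2\delta,2\delta$. That path is therefore $3\delta$-stable, and its short chords are the three that avoid the marked point. Hence the holonomy of $\Phi_\tau(B)$ fixes the chords of $\tau$ and sends
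\[x_3\mapsto x_1,\qquad x_4\mapsto x_2,\qquad x_5\mapsto x_3.\]
So its action on $X$ agrees, in the last three values, with the cyclic shift by two places. By Lemma \ref{lem:five} it is this shift.

\smallskip
It follows that $\mu_0(\Phi_\tau(A^mB^n))$ acts on $X$ as the shift by $2n$ places. Since $5\nmid n$, it is not the identity.
\end{proof}

\begin{remark}
The hypothesis $5\nmid k$ cannot be dropped. If $K=\beta$ and $\KK$ is constant, then $\KK\#\LL$ is homotopic to $\LL$, and $\mu_0(\Omega^5)=\Id$ by \cite[Theorem 1.3]{kalman}.
\end{remark}

\section{Infinite families of loops}

The augmented class is closed under connected sums. Indeed, in the notation of Subsection \ref{sec:sums}, the knot $\gamma_2$ is exposed at the marked point of $\tau_1$, so Lemma \ref{lem:insert} applies. The class also contains every positive torus knot with maximal Thurston--Bennequin number. Such a knot is the Legendrian closure of a positive braid, with the outermost kink as the crossing $c$. Its crossings have degrees $0$ and $1$, and it has an augmentation \cite[\S\S6--7]{kalman}. Theorem \ref{thm:main} therefore gives the following.

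\begin{corollary}
Let each of $K_1,\dots,K_m$ be a knot of even $\partial$-class or a positive torus knot with maximal Thurston--Bennequin number. For every loop $\KK$ in $\Leg$ based at $K_1\#\cdots\#K_m$ and every $j$ not divisible by $5$, the loop $\KK\#\LL_{3,2}^j$ has non-trivial LCH monodromy.
\end{corollary}

This contains the three families of \cite[\S5]{FMP}. In those, $\KK$ is a connected sum of loops of the summands, a composition of isotopies that pull one summand through another, or a combination of the two.

\end{document}
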